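# Normalised coherent states on compact Lie groups and the Liouville measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stottmeister and Thiemann conjectured that the normalised heat kernel coherent states of a compact Lie group $G$ resolve unity with respect to a multiple of the Liouville measure on $T^*G$. They proved this for $U(1)^n$ and gave numerical evidence for $SU(2)$. In this article, we decide the conjecture for every compact connected $G$ and every heat kernel time $t>0$: it holds if and only if $G$ is a torus. We also find the exact order of the defect as $t\to0$, which for $SU(2)$ is $t^{-1}e^{-8\pi^2/t}$. We then prove that the conjectured form of the Segal–Bargmann–Hall transform does exist, for every $G$ and $t$, after a correction of the heat kernel coefficients. The correction is unique in a natural class. It moves the states by an exponentially small amount, uniformly on phase space, and it is unbounded unless $G$ is a torus.

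## I. INTRODUCTION

Hall [1] associated with a compact connected Lie group $G$ of dimension $n$ a family of coherent states $\Psi^t_z\in L^2(G)$, by continuing the heat kernel analytically to $G_{\mathbb C}\cong T^*G$. These vectors are not normalised, and they resolve unity against a heat kernel measure. On $\mathbb R^n$, the corresponding formula can be rewritten in terms of unit vectors and the Liouville measure, which is the natural form for Berezin quantisation.

Stottmeister and Thiemann [3, Conjecture II.9] proposed that the same is true on $G$. If $P_t(z)$ projects onto $\Psi^t_z$, their conjecture asserts that

$$A_t=(2\pi t)^{-n}\int_G\int_{\mathfrak g}P_t(ge^{iX})\,dX\,dg$$

is a multiple of the identity for all small $t$, and for all $t>0$ if $G$ is Abelian or $SU(2)$. They proved the Abelian case and tested $SU(2)$ numerically. For general $G$, Hall's phase space bounds [2] imply that $A_t\to\mathbb 1$ exponentially fast as $t\to0$ (cf. [3, Remark II.12]). We know of no earlier work deciding a non-Abelian case.

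The article is organised as follows.

Section II reduces the problem to Gaussian convolutions of a measure carried by the coadjoint orbits.

In section III, we express the eigenvalues of $A_t-\mathbb 1$ as integrals of a square. For non-Abelian $G$ they are positive and have infimum zero, so the conjecture fails for every $t$. The same formula determines $\|A_t-\mathbb 1\|$ up to constant factors (theorem III.1).

Section IV constructs coherent states for which the resolution of unity is exact (theorem IV.1). In geometric language, we find an embedding of $G_{\mathbb C}$ into $\mathbb P(L^2(G))$ that is balanced with respect to the Liouville measure. Balanced embeddings for a fixed finite measure in finite dimensions go back to Bourguignon, Li and Yau [4] (cf. Donaldson [5]). An infinite-dimensional model problem on the complex plane was solved by J. Sun and S. Sun [6]. Our equation is a Schrödinger system (cf. [7]) in which both marginals have infinite mass. We solve it with a vanishing discount and a blow-up to the Monge–Ampère equation, in the spirit of the compactness method of Avellaneda and Lin [8]. Related large-scale estimates for entropic transport appear in [9].

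Section V contains concluding remarks.

## II. COHERENT STATES AND A GAUSSIAN MODEL

### A. Covariant coherent states

Let $G$ be compact and connected, with $n=\dim G\ge1$. We fix any $Ad$-invariant inner product on $\mathfrak g$. It identifies $\mathfrak g^*$ with $\mathfrak g$ and determines the Lebesgue measure $dX$ and the Riemannian volume $dg$.

Let $\mathfrak t$ be the Lie algebra of a maximal torus, with Weyl group $W$, positive roots $R^+$, open fundamental chamber $\mathcal C$ and $\delta=\frac12\sum_{\alpha\in R^+}\alpha$. Roots are normalised by $[H,E_\alpha]=i\langle\alpha,H\rangle E_\alpha$. We put

$$\Gamma=\ker\exp|_{\mathfrak t},\qquad \Lambda=\{\lambda\in\mathfrak t:\langle\lambda,\Gamma\rangle\subset2\pi\mathbb Z\},\qquad \varpi(x)=\prod_{\alpha\in R^+}\langle\alpha,x\rangle,$$

and $N=|R^+|$, so that $n=\dim\mathfrak t+2N$. Adding $\delta$ to the highest weight gives a bijection $\pi\mapsto\mu_\pi$ from $\hat G$ onto $(\Lambda+\delta)\cap\mathcal C$. The representation $\pi$ has character $\chi_\pi$, dimension $d_\pi=\varpi(\mu_\pi)/\varpi(\delta)$ and Casimir value $\lambda_\pi=|\mu_\pi|^2-|\delta|^2$.

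Throughout, $t_0>0$ is arbitrary, $0<t\le t_0$ and $s=\sqrt{2t}$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $G$, the inner product and $t_0$.

**Definition II.1:** *Let $u:\hat G\to\mathbb R$ be Lipschitz as a function of $\mu_\pi$. We set*

$$\Psi^{t,u}_z(g)=\sum_{\pi\in\hat G}d_\pi\, e^{-\frac t2\lambda_\pi+\frac12u_\pi}\chi_\pi(g^{-1}z),\qquad z\in G_{\mathbb C},$$

*denote the orthogonal projection onto this vector by $P_{t,u}(z)$, and define, in the weak sense,*

$$A_{t,u}=(2\pi t)^{-n}\int_G\int_{\mathfrak g}P_{t,u}(ge^{iX})\,dX\,dg .$$

These states are holomorphic in $z$ and covariant under left and right translations. Hall's states are the case $u=0$.

### B. The orbit measure

Let $\sigma_y$ be the invariant probability measure on the orbit of $y\in\mathfrak g$. Kirillov's character formula (cf. [10]) reads

$$j(X)\chi_\pi(e^X)=d_\pi\int e^{i\langle y,X\rangle}d\sigma_{\mu_\pi}(y),\qquad X\in\mathfrak g_{\mathbb C},\tag{2.1}$$

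where $j$ is the entire square root of the Jacobian of $\exp$ with $j(0)=1$. We define

$$m_t=\frac{(2\pi s)^n}{\operatorname{vol}G}\sum_{\pi\in\hat G}d_\pi^2\,\sigma_{s\mu_\pi}.$$

**Definition II.2:** *Fix $b>0$. A Schwartz function on $\mathfrak g$ is* band-limited *if its Fourier transform is supported in the open ball $B(0,b)$. We denote by $\mathcal M_b$ the set of positive tempered measures $m$ with $\int f\,dm=\int f\,dx$ for all band-limited $f$.*

**Lemma II.3:**

1. *If $\iota$ is the injectivity radius of $G$ and $b=\iota/\sqrt{2t_0}$, then $m_t\in\mathcal M_b$.*
2. *There is $C=C(n,b)$ such that $m(B(x,1))\le C$ and $m(B(x,C))\ge1/C$ for all $m\in\mathcal M_b$ and $x\in\mathfrak g$.*

**Proof:** 1. For band-limited $f$, write $f(sy)=\int e^{i\langle y,X\rangle}\varphi(X)\,dX$. Then $\varphi\in C_c^\infty(B(0,\iota))$ and $\varphi(0)=(2\pi s)^{-n}\int f$. Define $\tilde\varphi\in C^\infty(G)$ by $\tilde\varphi(e^X)=\varphi(X)/j(X)$ for $|X|<\iota$, and by zero elsewhere. By (2.1) and Fourier inversion on $G$,

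$$\sum_\pi d_\pi^2\int f\,d\sigma_{s\mu_\pi}=\sum_\pi d_\pi\int_G\tilde\varphi\,\chi_\pi\,dg=\operatorname{vol}(G)\,\varphi(0).$$

2. This is the bounded holes argument for measures with a spectral gap (cf. [11]). Take a band-limited $f\ge0$ with $f(0)>0$. Its translates give the upper bound. That bound implies $\int f=\int f(y-x)\,dm(y)\le\|f\|_\infty\, m(B(x,R))+C/R$, and we choose $R$ large. □

Let $\gamma_r$ be the centred Gaussian density on $\mathfrak g$ with covariance $r^2\mathbb 1$, and let $\gamma=\gamma_1$. For $m\in\mathcal M_b$ and a Lipschitz or bounded continuous function $u$ on $\mathfrak g$, we put

$$h_u=\log\big(\gamma*(e^um)\big),\qquad p_u(x,y)=\gamma(x-y)e^{u(y)-h_u(x)},\qquad a_u(y)=\int p_u(x,y)\,dx .$$

Differentiation shows that the probability measure $p_u(x,y)\,dm(y)$ has

$$\text{mean }x+\nabla h_u(x)\quad\text{and covariance }\mathbb 1+D^2h_u(x).\tag{2.2}$$

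For Lipschitz $u$, lemma II.3 gives

$$|h_u-u|+|\nabla h_u|\le C,\qquad p_u(x,y)\le Ce^{-|x-y|^2/4},\qquad C^{-1}\le a_u\le C,\tag{2.3}$$

with $C$ depending on $n$, $b$ and the Lipschitz constant.

A Lipschitz function on $\hat G$ defines an invariant Lipschitz function on $\operatorname{supp}m_t$, because the distance between two orbits equals the distance between their points in $\overline{\mathcal C}$. We extend it in any way to a Lipschitz function on $\mathfrak g$. The next lemma puts the Schur reduction of [3, Remark II.12] into this language.

**Lemma II.4:** *Take $m=m_t$. Let $\mathcal O_\pi$ be the orbit of $s\mu_\pi$, and let $\Pi_\pi$ project onto the Peter–Weyl summand containing $g\mapsto\chi_\pi(g^{-1}z)$. With $x=-2X/s$, we have*

$$\operatorname{tr}\big(\Pi_\pi P_{t,u}(ge^{iX})\big)=\int_{\mathcal O_\pi}p_u(x,y)\,dm_t(y),\qquad A_{t,u}=\sum_{\pi\in\hat G}a_u(s\mu_\pi)\,\Pi_\pi.\tag{2.4}$$

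**Proof:** Up to factors independent of $\pi$, Schur orthogonality and (2.1) give

$$\|\Pi_\pi\Psi^{t,u}_{ge^{iX}}\|^2\propto d_\pi e^{-t\lambda_\pi+u_\pi}\chi_\pi(e^{2iX})\propto d_\pi^2e^{u_\pi}\int\gamma(x-y)\,d\sigma_{s\mu_\pi}(y).$$

Normalising yields the first formula.

The integral defining $A_{t,u}$, restricted to $|X|\le R$, commutes with $G\times G$. The Peter–Weyl summands are irreducible and pairwise inequivalent for this group, so the integral is scalar on each of them. Taking traces and letting $R\to\infty$, we find the scalar

$$d_\pi^{-2}(2\pi t)^{-n}\operatorname{vol}(G)\,(s/2)^n\,m_t(\mathcal O_\pi)\,a_u(s\mu_\pi)=a_u(s\mu_\pi).\qquad\square$$

## III. THE HEAT KERNEL STATES

For $k\in\Gamma$, let $N(k)$ be the number of $\alpha\in R^+$ with $\langle\alpha,k\rangle\ne0$. If $G$ is non-Abelian, we set

$$\ell=\min\{|k|:k\in\Gamma,\ N(k)>0\},\qquad N_*=\max\{N(k):k\in\Gamma,\ |k|=\ell\},$$

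$$\varepsilon_t=t^{-N_*}e^{-\ell^2/(2t)} .$$

If $G$ is a torus, we set $\varepsilon_t=0$.

**Theorem III.1 (Classification and sharp defect):**

1. *If $G$ is a torus, then $A_t=\mathbb 1$ for every $t>0$.*
2. *If $G$ is non-Abelian, then for every $t>0$ all eigenvalues of $A_t$ exceed $1$ and their infimum is $1$. In particular, $A_t$ is not a multiple of the identity.*
3. *For $0<t\le t_0$, we have $c\,\varepsilon_t\le\|A_t-\mathbb 1\|\le C\varepsilon_t$.*

The first part is the result of [3], where the value of the constant was found numerically. The proof requires two lemmata. In this section, $m=m_t$.

### A. An exact formula

Let $\gamma^{\mathfrak t}$ be the standard Gaussian on $\mathfrak t$, let $L=s(\Lambda+\delta)$, and let $V$ be the covolume of $s\Lambda$. The set $L$ is $W$-invariant. On $\mathfrak t$, we define

$$\theta(x)=V\sum_{\nu\in L}\gamma^{\mathfrak t}(x-\nu),\qquad D(x)=V\sum_{\nu\in L}\varpi(\nu)\gamma^{\mathfrak t}(x-\nu).$$

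We extend $\theta$ to an invariant function on $\mathfrak g$ and put $Z=\gamma*m_t$. Both functions lie between $c$ and $C$. For $Z$ this follows from lemma II.3, and $\theta$ is a Riemann sum of a Gaussian with bounded mesh.

**Lemma III.2:** *We have $\varpi Z=D$ on $\mathfrak t$. On $\operatorname{supp}m_t$,*

$$a_0=1+\gamma*F,\qquad F:=\frac{(Z-\theta)^2}{Z\theta^2}\ge0.\tag{3.1}$$

**Proof:** If $\tau$ is a $W$-invariant probability measure on $\mathfrak t$ with all moments finite, then

$$\int\varpi(y+z)\,d\tau(z)=\varpi(y),\qquad y\in\mathfrak t_{\mathbb C}.\tag{3.2}$$

Indeed, the left side is an alternating polynomial, hence divisible by $\varpi$, and its top-degree part is $\varpi$.

For invariant $f$, Weyl's integration formula reads $\int_{\mathfrak g}f=c_0\int_{\mathcal C}f\varpi^2$. Harish-Chandra's formula for orbital integrals [12] gives, for regular $x,y\in\mathfrak t$,

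$$(\gamma*\sigma_y)(x)=\frac{\sum_{w\in W}\operatorname{sgn}(w)\gamma^{\mathfrak t}(x-wy)}{c_0\,\varpi(x)\varpi(y)}.\tag{3.3}$$

The constant is fixed by integrating over $x$ and using (3.2). Consequently, bounded invariant functions satisfy

$$\varpi\cdot(\gamma*f)|_{\mathfrak t}=\gamma^{\mathfrak t}*(\varpi f|_{\mathfrak t}).\tag{3.4}$$

The dimension formula gives $m_t=c_1V\sum_{\nu\in L\cap\mathcal C}\varpi(\nu)^2\sigma_\nu$ for some $c_1>0$. Test this on $f(\cdot/R)$, where $f$ is radial and band-limited with $\int f=1$. Convergence of Riemann sums as $R\to\infty$ shows that $c_1=c_0$. Now (3.3) gives $\varpi Z=D$.

Put $\theta_0(z)=V\sum_{\lambda\in s\Lambda}\gamma^{\mathfrak t}(z-\lambda)$, so that $\theta(y+z)=\theta_0(z)$ for $y\in L$. Define measures on $\mathfrak t$ and on $s\Lambda$ by

$$d\tau_1(z)=\frac{\gamma^{\mathfrak t}(z)}{\theta_0(z)}\,dz,\qquad \tau_2(\{\lambda\})=V\int_{\mathfrak t}\frac{\gamma^{\mathfrak t}(z)\gamma^{\mathfrak t}(z-\lambda)}{\theta_0(z)^2}\,dz .$$

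Both are $W$-invariant. Decomposing $\mathfrak t$ into period cells shows that $\tau_1$ has mass one, and summing over $\lambda$ then shows the same for $\tau_2$. For $y\in L\cap\mathcal C$, (3.4) gives

$$\varpi(y)\,(\gamma*\theta^{-1})(y)=\int\varpi(y+z)\,d\tau_1(z),\qquad \varpi(y)\,\big(\gamma*(Z\theta^{-2})\big)(y)=\int\varpi(y+\lambda)\,d\tau_2(\lambda).$$

By (3.2), both convolutions equal $1$ at $y$. Since $a_0=\gamma*Z^{-1}$ and $Z^{-1}=2\theta^{-1}-Z\theta^{-2}+F$, formula (3.1) follows. □

### B. The size of the defect

Put $S=D-\varpi\theta$, so that $cS^2\le F\varpi^2\le CS^2$ on $\mathfrak t$. As in [13, 2], we apply Poisson summation. Together with (3.2) for the Gaussian measure, it gives

$$\theta(x)=\sum_{k\in\Gamma}e^{-i\langle\delta,k\rangle}e^{-|k|^2/(4t)}e^{i\langle k,x\rangle/s},$$

$$S(x)=\sum_{k\in\Gamma}e^{-i\langle\delta,k\rangle}e^{-|k|^2/(4t)}e^{i\langle k,x\rangle/s}\big(\varpi(x+ik/s)-\varpi(x)\big).\tag{3.5}$$

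The terms with $N(k)=0$ do not contribute to $S$.

**Lemma III.3:** *Let $G$ be non-Abelian.*

1. *For all $r\ge1$, we have $\gamma_r*F\le C\varepsilon_tr^{-2}$ on $\mathfrak g$.*
2. *For fixed $t$, we have $\liminf_{r\to\infty}r^{2-n}\int_{B(0,r)}F>0$.*

**Proof:** 1. Fix $x_*\in\mathcal C$ with $\langle\alpha,x_*\rangle\ge1$ for all $\alpha\in R^+$. For $x\in\mathcal C$, put

$$T(x)=\sum_{\emptyset\ne I\subset R^+}\ \prod_{\alpha\in R^+\setminus I}\langle\alpha,x\rangle .$$

Expanding the products gives

$$|\varpi(x+ik/s)-\varpi(x)|\le C(1+|k|/s)^{N(k)}T(x),\qquad rT(x)\le\varpi(x+rx_*).$$

Summing over $N(k)>0$ in (3.5), we obtain $|S(x)|\le C\varepsilon_t^{1/2}r^{-1}\varpi(x+rx_*)$ on $\mathcal C$. Moreover, $\gamma_r(z)\le C\gamma_{2r}(z+rx_*)$. By the invariance of $F$,

$$(\gamma_r*F)(y)=c_0\int_{\mathcal C}F\varpi^2\,(\gamma_r*\sigma_y)\le\frac{C\varepsilon_t}{r^2}\int_{\mathcal C+rx_*}\varpi^2\,(\gamma_{2r}*\sigma_y).$$

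The last integral is at most $1/c_0$, because $\mathcal C+rx_*\subset\mathcal C$ and $\gamma_{2r}*\sigma_y$ is an invariant probability density.

2. By (3.5), we have $r^{1-N}S(rx)=\langle\nabla\varpi(x),\nabla\theta(rx)\rangle+O(1/r)$ uniformly for $|x|\le1$. Averaging over the periods of $\theta$ gives

$$r^{2-n}\int_{\mathfrak t\cap B(0,r)}S^2\ \longrightarrow\ s^{-2}\sum_{k\in\Gamma}e^{-|k|^2/(2t)}\int_{\mathfrak t\cap B(0,1)}\langle\nabla\varpi,k\rangle^2 .$$

The limit is positive, since $\Gamma$ spans $\mathfrak t$ and $\varpi$ is not constant. □

**Proof (of theorem III.1):** For a torus, $Z=\theta$ and $F=0$, so (2.4) and (3.1) give $A_t=\mathbb 1$.

Let $G$ be non-Abelian. For $r\ge1$, lemma II.3 implies $\int_{B(x,r)}\gamma(y-z)\,dm_t(y)\le Cr^n\gamma_{2r}(x-z)$. Lemmata III.2 and III.3 therefore give

$$0<a_0-1\le C\varepsilon_t\ \text{ on }\operatorname{supp}m_t,\qquad\int_{B(x,r)}(a_0-1)\,dm_t\le C\varepsilon_tr^{n-2}.\tag{3.6}$$

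The first inequality is strict because $F\not\equiv0$. Since $m_t(B(0,r))\ge cr^n$ for large $r$, the infimum of $a_0$ on $\operatorname{supp}m_t$ is $1$. As $t_0$ is arbitrary, this proves part 2. It also proves the upper bound in part 3.

For the lower bound, we use the trivial representation:

$$a_0(s\delta)-1\ge c\int_{\mathfrak t\cap B(0,1)}S^2.\tag{3.7}$$

As $t\to0$, (3.5) gives, uniformly on this ball,

$$\varepsilon_t^{-1/2}S(x)=\sum_{|k|=\ell,\ N(k)=N_*}\varpi_k(x)e^{i\langle k,x\rangle/s}+o(1).$$

Here $\varpi_k$ is a nonzero, $t$-independent multiple of $\prod_{\alpha\in R^+,\,\langle\alpha,k\rangle=0}\langle\alpha,x\rangle$. By the Riemann–Lebesgue lemma, the integral in (3.7), divided by $\varepsilon_t$, tends to $\sum_k\int|\varpi_k|^2>0$. This quotient is also continuous and positive on $(0,t_0]$, since $S$ is real analytic and not identically zero. Hence it is bounded below. □

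**Remark III.4:** For $SU(2)$, with the normalisation $\lambda_\pi=(d_\pi^2-1)/4$ of [3], we have $\varpi(x)=x$ and $\Gamma=4\pi\mathbb Z$. Formulas (3.1), (3.3) and (3.5) yield

$$a_0(s\delta)-1\sim\frac{16\pi^2}{t}\,e^{-8\pi^2/t}\qquad(t\to0).$$

At $t=4$, the largest value in the six-digit table of [3], the right side is about $10^{-7}$. This explains the agreement observed there.

## IV. AN EXACT RESOLUTION OF UNITY

We now show that the obstruction can always be removed within the family of definition II.1.

**Theorem IV.1 (Balanced coherent states):** *For every compact connected $G$ and every $t>0$, there is exactly one Lipschitz function $u:\hat G\to\mathbb R$ which vanishes at the trivial representation, satisfies $u_\pi=o(|\mu_\pi|)$, and gives*

$$\mathbb 1=(2\pi t)^{-n}\int_G\int_{\mathfrak g}P_{t,u}(ge^{iX})\,dX\,dg.\tag{4.1}$$

*For $0<t\le t_0$, it obeys*

$$|u_\pi|\le C\varepsilon_t\log(2+t\lambda_\pi),\qquad\sup_{z\in G_{\mathbb C}}\|P_{t,u}(z)-P_t(z)\|\le C\varepsilon_t.\tag{4.2}$$

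*If $G$ is non-Abelian, the logarithmic growth is attained: $\limsup_{\lambda_\pi\to\infty}u_\pi/\log\lambda_\pi>0$.*

By lemma II.4, we have to solve $a_u=1$. We do this for an arbitrary $m\in\mathcal M_b$, and then prove a stability estimate. In subsections A and B, constants depend only on $n$ and $b$.

### A. Test functions

We write $f_r=r^{-n}f(\cdot/r)$ and $\beta(x)=(1+|x|)^{-n-1}$. Fix a real, radial, band-limited $\zeta$ whose Fourier transform equals $1$ near the origin, so that $\int\zeta=1$. Put $\eta=\zeta-\zeta_2$. If $\phi$ is Lipschitz and $\phi(x)=o(|x|)$, then $\nabla\phi*\zeta_r\to0$ pointwise as $r\to\infty$. Hence

$$\nabla\phi*\zeta_r=\sum_{j\ge0}\nabla\phi*\eta_{2^jr}.\tag{4.3}$$

Let $\eta'$ be $\eta$ or one of its first partial derivatives. Its Fourier transform is supported in an annulus, so the functions $(K-\Delta)^{-1}\eta'$, $K\ge0$, form a bounded subset of Schwartz space. Write

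$$\mathcal Rf(x,y)=f(y)-f(x)-\langle\nabla f(x),y-x\rangle .$$

For $\kappa\ge0$, $r\ge1$ and $x_0\in\mathfrak g$, the function $f=(\kappa-\Delta)^{-1}\eta'_r(x_0-\cdot)$ is band-limited. By scaling and Taylor's formula, it satisfies

$$|f(x)|\le Cr^2\beta_r(x_0-x),\qquad|\mathcal Rf(x,y)|\le C|x-y|^2\Big(1+\frac{|x-y|}r\Big)^{n+1}\beta_r(x_0-x).\tag{4.4}$$

### B. Existence

A convex function $\Phi$ is an Alexandrov solution of $\det D^2\Phi=Q$ if $|\partial\Phi(\Omega)|=\int_\Omega Q$ for all Borel sets $\Omega$. We use three known facts.

- The vectors which are subgradients of $\Phi$ at more than one point form a null set [14, section 1.1].
- If $Q$ is continuous, an Alexandrov solution is a viscosity solution [14, section 1.3]. Thus, for convex $\varphi\in C^2$, we have $\det D^2\varphi\ge Q$ at a maximum of $\Phi-\varphi$ and $\det D^2\varphi\le Q$ at a minimum.
- A convex viscosity solution on $\mathbb R^n$ with constant $Q>0$ is a quadratic polynomial. This is the Jörgens–Calabi–Pogorelov theorem in Caffarelli's form (cf. [15]). For $n=1$ it is elementary.

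**Proposition IV.2:** *For every $m\in\mathcal M_b$ there is a function $u$ on $\mathfrak g$ with Lipschitz constant at most $C$, such that $u(y)=o(|y|)$ and $a_u=1$. It is invariant under all orthogonal maps preserving $m$.*

**Proof:** *1. A discounted equation.* Let $0<\kappa<1$. The map

$$u\mapsto-\log\big(\gamma*e^{-(1-\kappa)h_u}\big)$$

is a $(1-\kappa)$-contraction of $C_b(\mathfrak g)$. It is a discounted version of the iteration in [5]. Let $u$ be its fixed point, which inherits the symmetries of $m$. Write $h=h_u$, $p=p_u$ and $q=e^{\kappa h}$. From $\|h\|_\infty\le\|u\|_\infty+C\le(1-\kappa)\|h\|_\infty+C$ and the fixed point equation, we get

$$C^{-1}\le q\le C,\qquad\int q(x)p(x,y)\,dx=1.\tag{4.5}$$

By (2.2), $|x|^2/2+h$ is convex, so $h(x+\nabla h(x))\ge h(x)+|\nabla h(x)|^2/2$. Hence $M:=\max(1,\|\nabla h\|_\infty)$ satisfies $\kappa M^2\le C$. The fixed point equation shows that $u$ is $M$-Lipschitz.

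Lemma II.3 now gives $h\ge u-CM$, and therefore $p(x,y)\le e^{CM^2}e^{-|x-y|^2/4}$. Thus $\int e^{|x-y|^2/8}p\,dm(y)\le e^{CM^2}$. Jensen's inequality for the power $M^{-2}$ yields

$$\int e^{|x-y|^2/(8M^2)}p(x,y)\,dm(y)\le C.\tag{4.6}$$

*2. Large scales.* For band-limited $f$, (4.5) and $m\in\mathcal M_b$ give

$$\iint(f(y)-f(x))\,q(x)p(x,y)\,dm(y)\,dx=\int f\,(1-q)\,dx.\tag{4.7}$$

The bounded function $H=(q-1)/\kappa$ has gradient $q\nabla h$. By (2.2), identity (4.7) becomes

$$\int H\,(\kappa-\Delta)f\,dx=-\iint\mathcal Rf(x,y)\,q(x)p(x,y)\,dm(y)\,dx .$$

We insert the functions (4.4) and use (4.6). This gives $r\|\nabla H*\eta_r\|_\infty\le CM^2$ for $r\ge M$. By (4.3),

$$\|(q\nabla h)*\zeta_r\|_\infty\le CM^2/r\qquad(r\ge M).\tag{4.8}$$

*3. A uniform bound on $M$.* Suppose that $M_j\to\infty$ for some sequence of measures $m_j\in\mathcal M_b$ and discounts $\kappa_j$. Translations preserve $\mathcal M_b$, so we may assume $|\nabla h_j(0)|\ge M_j/2$. Put

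$$U_j(\xi)=M_j^{-2}\big(h_j(M_j\xi)-h_j(0)\big),\qquad\Phi_j(\xi)=\tfrac12|\xi|^2+U_j(\xi).$$

The $U_j$ are $1$-Lipschitz and the $\Phi_j$ are convex. Along a subsequence, $\kappa_jM_j^2\to K\in[0,\infty)$, and we have locally uniform limits

$$U_j\to U,\qquad\Phi_j\to\Phi,\qquad q_j(M_j\,\cdot)\to Q=Q(0)e^{KU},$$

with $C^{-1}\le Q\le C$. By convexity, $\nabla\Phi_j\to\nabla\Phi$ wherever $\Phi$ is differentiable.

Let $Y_{j,\xi}$ be the random vector $y/M_j$ under the law $p_j(M_j\xi,y)\,dm_j(y)$. If $\hat f\in C_c^\infty$, then $f(\cdot/M_j)$ is band-limited for large $j$, and (4.5) gives

$$\int f=\int q_j(M_j\xi)\,\mathbb E f(Y_{j,\xi})\,d\xi .$$

By (2.2), $Y_{j,\xi}$ has mean $\nabla\Phi_j(\xi)$ and total variance $M_j^{-2}\Delta\Phi_j(\xi)$. The divergence theorem bounds the integral of $\Delta\Phi_j$ over each fixed ball, uniformly in $j$. Hence $\mathbb Ef(Y_{j,\xi})\to f(\nabla\Phi(\xi))$ in $L^1_{\rm loc}$. By (4.6), these functions are dominated by a fixed multiple of $\beta(\xi)$. We conclude that $\int f=\int f(\nabla\Phi)\,Q$.

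Such $f$ are dense in Schwartz space, so $\nabla\Phi$ pushes $Q\,d\xi$ forward to Lebesgue measure. By the first fact above, $(\nabla\Phi)^{-1}(\partial\Phi(\Omega))$ then differs from $\Omega$ by a null set. Thus $\Phi$ is an Alexandrov solution of $\det D^2\Phi=Q$.

We claim that $Q$ is constant. This is clear if $K=0$. If $K>0$, then $U$ is bounded, because $Q$ is bounded above and below. At a maximum of $U-\epsilon|\xi|^2/2$, the viscosity inequality gives $Q\le(1+\epsilon)^n$. Letting $\epsilon\to0$ yields $\sup Q\le1$. Minima of $U+\epsilon|\xi|^2/2$ likewise yield $\inf Q\ge1$.

It follows that $\Phi$ is a quadratic polynomial. Since $U$ is Lipschitz, it is affine, and its slope $e=\lim\nabla U_j(0)$ satisfies $|e|\ge1/2$. On the other hand, evaluate (4.8) at the origin with $r=RM_j$ and divide by $M_j$. In the limit, $Q|e|\le C/R$ for every $R\ge1$. This contradiction proves $M\le C$.

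*4. Removing the discount.* We now have $|\nabla q|\le C\kappa$. Taking $f=\zeta_r(x_0-\cdot)$ in (4.7) gives $\|(q-1)*\zeta_r\|_\infty\le C/r$ for $r\ge1$. Therefore $\|q-1\|_\infty\le C(\kappa r+1/r)$, and $q\to1$ uniformly as $\kappa\to0$.

Along a subsequence, the functions $u-u(0)$ converge locally uniformly. Call the limit $u$ again. Adding a constant does not change $p$, so (2.3) and dominated convergence in (4.5) give $a_u=1$.

Estimate (4.8) passes to the limit as $\|\nabla h_u*\zeta_r\|_\infty\le C/r$ for $r\ge C$. Hence $|h_u(x)-h_u(0)|\le C(r+|x|/r)$ for all such $r$. Together with (2.3), this shows that $u(y)=o(|y|)$. □

### C. Stability

**Proposition IV.3:** *Let $m\in\mathcal M_b$, and let $u_0,u_1$ be $M$-Lipschitz with $v:=u_1-u_0=o(|y|)$. Write $a_i=a_{u_i}$. Suppose that, for some $\epsilon\ge0$,*

$$|a_1-a_0|\le\epsilon\ \text{ on }\operatorname{supp}m,\qquad\int_{B(x,r)}|a_1-a_0|\,dm\le\epsilon r^{n-2}\quad(x\in\mathfrak g,\ r\ge1).$$

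*Then $|v(y)-v(y')|\le C\epsilon\log(2+|y-y'|)$ on $\operatorname{supp}m$, with $C=C(n,b,M)$.*

**Proof:** Write $h_i=h_{u_i}$, $p_i=p_{u_i}$ and $\phi=h_1-h_0$. By (2.3), $\phi$ is Lipschitz and $o(|x|)$. Define

$$J(x,y)=(p_1-p_0)\log\frac{p_1}{p_0}=(p_1-p_0)\big(v(y)-\phi(x)\big)\ge0,$$

$$E(x)=\Big(\int e^{-|x-y|}J(x,y)\,dm(y)\Big)^{1/2}.$$

The function $E$ is bounded. The elementary inequality $(p_1-p_0)^2\le(p_1+p_0)J$, Cauchy–Schwarz, (2.3) and (2.2) give

$$\int e^{|x-y|}|p_1-p_0|\,dm(y)\le CE(x),\qquad|\nabla\phi|\le CE.\tag{4.9}$$

For $R\ge1$, we use the translation invariant norm $\|f\|_R^2=\sup_xR^{-n}\int_{B(x,R)}|f|^2$ and put $\mathcal A=\|E\|_R+\epsilon$. Until $R$ is fixed in step 3, constants do not depend on it.

*1. An improved Poincaré inequality.* Since $\int(p_1-p_0)\,dm(y)=0$, (2.2) gives, for every Schwartz function $f$,

$$\int f\,(a_1-a_0)\,dm=-\int\phi\,\Delta f\,dx+\iint\mathcal Rf\,(p_1-p_0)\,dm(y)\,dx.\tag{4.10}$$

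Insert the functions (4.4) with $\kappa=0$. Covering $\mathfrak g$ by balls of radius $r$ bounds the left side by $C\epsilon$. By (4.9), we obtain

$$|\phi*\eta_r|+r|\nabla\phi*\eta_r|\le C(E*\beta_r+\epsilon)\qquad(r\ge1).\tag{4.11}$$

Now (4.3) implies $\|\nabla\phi*\zeta_r\|_R\le C\mathcal A/r$, while (4.9) implies $\|\phi-\phi*\zeta_r\|_R\le Cr\mathcal A$. Choosing $r=\sqrt R$, we find

$$\|\phi(\cdot+z)-\phi\|_R\le C\sqrt R\,(1+|z|/R)\,\mathcal A .$$

Let $\omega$ be the probability density proportional to $e^{-|x-x_0|/R}$, and put $\bar\phi=\int\omega\phi$. We have $\omega(x)\omega(x+z)\le CR^{-2n}e^{-(|x-x_0|+|z|)/(2R)}$. Therefore

$$\int\omega|\phi-\bar\phi|^2=\frac12\iint\omega(x)\omega(x+z)|\phi(x+z)-\phi(x)|^2\,dx\,dz\le CR\mathcal A^2.\tag{4.12}$$

*2. Comparison of $v$ and $\phi$.* For fixed $y$, the functions $p_i(\cdot,y)/a_i(y)$ are probability densities. Both of their relative entropies are non-negative, which means that

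$$\int\phi(x)\frac{p_1(x,y)}{a_1(y)}\,dx\le v(y)-\log\frac{a_1(y)}{a_0(y)}\le\int\phi(x)\frac{p_0(x,y)}{a_0(y)}\,dx .$$

Thus, for $y\in\operatorname{supp}m$ and every $\tau\in\mathbb R$,

$$|v(y)-\tau|\le C\int|\phi(x)-\tau|\,e^{-|x-y|^2/4}\,dx+C\epsilon.\tag{4.13}$$

*3. A Caccioppoli inequality.* For every $\tau\in\mathbb R$,

$$\iint\omega(y)J\,dm\,dx=\int\omega\,(v-\tau)(a_1-a_0)\,dm-\iint\big(\omega(y)-\omega(x)\big)\big(\phi(x)-\tau\big)(p_1-p_0)\,dm\,dx .$$

We have $\omega(x)e^{-|x-y|}\le\omega(y)$ and $|\omega(y)-\omega(x)|\le R^{-1}\omega(x)e^{|x-y|}$. Hence (4.9) gives

$$\int\omega E^2\,dx\le\int\omega\,|v-\tau|\,|a_1-a_0|\,dm+\frac CR\int\omega\,|\phi-\tau|\,E\,dx.\tag{4.14}$$

Take $\tau=\bar\phi$. By (4.12) and (4.13), $\int\omega|v-\bar\phi|\,dm\le C\sqrt R\,\mathcal A$. Applying Cauchy–Schwarz to the last term of (4.14) and taking the supremum over $x_0$, we get

$$\mathcal A^2\le C\sqrt R\,\epsilon\mathcal A+CR^{-1/2}\mathcal A^2 .$$

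We fix $R$ so large that the last term can be absorbed. Since $\mathcal A$ is finite, this gives $\mathcal A\le C\epsilon$.

*4. Conclusion.* The integral of $E$ over any unit ball is now at most $C\epsilon$. So the right side of (4.11) is at most $C\epsilon$ everywhere. Put $\tilde\phi=\phi*\zeta$. For every integer $j\ge0$, the decomposition $\tilde\phi=\phi*\zeta_{2^j}+\sum_{0\le i<j}\phi*\eta_{2^i}$ and (4.3) give

$$|\tilde\phi(y)-\tilde\phi(y')|\le C\epsilon\,\big(j+2^{-j}|y-y'|\big).$$

Optimising in $j$ bounds this by $C\epsilon\log(2+|y-y'|)$. Finally, $\|\phi-\tilde\phi\|_R\le C\epsilon$, so (4.13) with $\tau=\tilde\phi(y)$ shows that $|v-\tilde\phi|\le C\epsilon$ on $\operatorname{supp}m$. □

### D. The coherent state transform

**Proof (of theorem IV.1):** *Existence and uniqueness.* Apply proposition IV.2 to $m_t$ and subtract the constant $u(s\delta)$. The resulting function is $Ad$-invariant, and $u_\pi=u(s\mu_\pi)$ satisfies (4.1) by lemma II.4.

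The support of $m_t$ meets every ball of a fixed radius. Hence a Lipschitz extension of any function admitted in the theorem is $o(|y|)$ on all of $\mathfrak g$. Uniqueness follows from proposition IV.3 with $\epsilon=0$.

*The estimates.* By (3.6), proposition IV.3 applies to $u_0=0$ and $u_1=u$ with $\epsilon=C\varepsilon_t$. Thus

$$|u(y)-u(y')|\le C\varepsilon_t\log(2+|y-y'|)\quad\text{on }\operatorname{supp}m_t.\tag{4.15}$$

Since $|\mu_\pi-\delta|^2\le\lambda_\pi$, the first bound in (4.2) follows.

For $z=ge^{iX}$, choose $y_0\in\operatorname{supp}m_t$ within distance $C$ of $x=-2X/s$. By (2.4), (2.3) and (4.15),

$$\frac{\|e^{-u(y_0)/2}\Psi^{t,u}_z-\Psi^{t,0}_z\|^2}{\|\Psi^{t,0}_z\|^2}=\int\big(e^{(u(y)-u(y_0))/2}-1\big)^2p_0(x,y)\,dm_t(y)\le C\varepsilon_t^2 .$$

The left side dominates $\|P_{t,u}(z)-P_t(z)\|^2$, which proves the second bound.

*The growth of $u$.* Let $G$ be non-Abelian, and allow constants to depend on $t$. We keep the notation of the proof of proposition IV.3. By (2.3) and (4.15), both $|\phi(x)-\phi(x_0)|$ and $|u(x)-\phi(x_0)|$ are at most $C\log(2+|x-x_0|)$. Using (3.6) in (4.14), with $\tau=\phi(x_0)$, we obtain for $R\ge2$

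$$\|E\|_R^2\le CR^{-2}\log R+CR^{-1}(\log R)\|E\|_R .$$

Hence $\|E\|_R\to0$ as $R\to\infty$.

Take $f=\gamma_r$ in (4.10). The remainder term is $O(r^{-2}\|E\|_r)$, and $\partial_r\gamma_r=r\Delta\gamma_r$. Together with (3.1), this gives

$$\frac{d}{dr}\int\phi\,\gamma_r\,dx=r\int\gamma_r\,(\gamma*F)\,dm_t+o(1/r).$$

By lemmata II.3 and III.3, the integral on the right is at least $cr^{-n}\int_{B(0,r)}F\ge cr^{-2}$ for large $r$. Consequently $\int\phi\gamma_r\ge c\log r-C$. Since $|\phi-u|\le C$, this forces $\limsup u_\pi/\log\lambda_\pi>0$. □

**Corollary IV.4:** *With $u$ as in theorem IV.1, the map $\psi\mapsto\langle\Psi^{t,u}_z,\psi\rangle$ is unitary from $L^2(G)$ onto the antiholomorphic functions in*

$$L^2\big(G_{\mathbb C},\ (2\pi t)^{-n}\|\Psi^{t,u}_z\|^{-2}\,dg\,dX\big).$$

**Proof:** Isometry is (4.1). Left translations act unitarily on the target space, so its $G$-finite vectors are dense. These are the antiholomorphic extensions of finite linear combinations of matrix coefficients, and they all lie in the range. □

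**Remark IV.5:** The constant in (4.1) is forced. If $u$ is Lipschitz and $a_u$ equals a constant $a$ on $\operatorname{supp}m_t$, then

$$a-1=\iint\big(\zeta_r(y)-\zeta_r(x)\big)\,p_u(x,y)\,dm_t(y)\,dx=O(1/r),$$

so $a=1$. Bounded functions on $\hat G$ are Lipschitz and $o(|\mu_\pi|)$. By theorem IV.1, no bounded $u$ can therefore make $A_{t,u}$ a multiple of the identity when $G$ is non-Abelian.

## V. CONCLUSIONS AND PERSPECTIVES

Among compact connected groups, the tori treated in [3] are the only ones whose normalised heat kernel states resolve unity against the Liouville measure. For the others, the formula fails at every $t$, by an amount of exact order $\varepsilon_t$ as $t\to0$. A transform of the conjectured form nevertheless exists for all $G$ and $t$. Its states are holomorphic and covariant, and their projections lie within $C\varepsilon_t$ of Hall's at every point of phase space. In particular, the expectation value of a bounded operator $B$ changes by at most $C\varepsilon_t\|B\|$.

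Our construction gives no closed formula for $u$, and uniqueness is proved only among Lipschitz corrections of sublinear growth. It would be interesting to find the precise asymptotics of $u_\pi$ and to classify the balanced coefficients without a growth condition.
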